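# Coproducts of monads: a sharper existence criterion and the accessible–free problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Bowler, Levy and Milius proved that two nontrivial monads on Set have a coproduct if and only if they have arbitrarily large common fixpoints. We strengthen the necessary condition to a dichotomy: either both monads preserve unions of chains of some common regular length, or for every κ they have a common fixpoint λ with $\lambda^\kappa=\lambda$. We extend the theorem to pointed sets and vector spaces, and give a necessary and sufficient criterion for many-sorted sets. We then characterize the monads on Set that have a coproduct with every free monad. This settles those authors' question whether every accessible monad does. The answer is yes if V = L, and no if there is a strongly compact cardinal.

## 1. Background and results

We work in NBG with global choice, a conservative extension of ZFC. Regular cardinals are infinite.

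Call Set, the category $\mathrm{Set}_*$ of pointed sets, and the category $\mathrm{Vec}_k$ of vector spaces over a field $k$ *basic categories*. A monad is *consistent* if its unit is monic. A monad on a basic category is *trivial* if it is inconsistent or is an exception monad $X\mapsto X+E$. On Set we also count as trivial the exception monads modified to preserve ∅.

For a set functor $H$, put
$$\mathrm{Fix}(H)=\{\lambda\text{ an infinite cardinal}:|H\lambda|\le\lambda\}.$$
For a consistent monad these are exactly the infinite fixpoints.

### Previously known results

Kelly [8] constructed coproducts of accessible monads, and Ghani and Uustalu [6] gave a formula for ideal monads. The main theorem of Adámek, Bowler, Levy and Milius is the following.

**Theorem 0** ([1]). *Two nontrivial monads $S,T$ on Set have a coproduct $S\oplus T$ iff $\mathrm{Fix}(S)\cap\mathrm{Fix}(T)$ is unbounded. A trivial monad on Set has a coproduct with every monad.*

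They deduced that every finitary monad has a coproduct with every free monad. They posed as an open problem whether this holds for every accessible monad.

Adámek [2] proved that arbitrarily large joint pre-fixpoints are *sufficient* for coproducts of mono-preserving monads on many-sorted sets, pointed sets and vector spaces, and of separated monads on more general categories. Necessity is asserted there only for Set. I know of no later converse for these categories, and of no solution of the open problem.

### New results

For $\emptyset\ne A\subseteq X$, the map $HA\to HX$ is injective, and we identify $HA$ with its image. Let $C(H)$ be the class of regular μ such that
$$H\Big(\bigcup_{i<\mu}X_i\Big)=\bigcup_{i<\mu}HX_i$$
for every increasing chain $(X_i)_{i<\mu}$ of nonempty sets.

For a monad $S$ on a basic category with free functor $L$, the classes $\mathrm{Fix}(S)$ and $C(S)$ are those of the set functor $S^\circ$ sending $X$ to the underlying set of $SLX$.

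**Theorem A.** *For nontrivial monads $S,T$ on a basic category, the following are equivalent.*

1. *$S\oplus T$ exists.*
2. *$\mathrm{Fix}(S)\cap\mathrm{Fix}(T)$ is unbounded.*
3. *At least one of the following holds:*
   - *(a) $C(S)\cap C(T)\neq\emptyset$;*
   - *(b) for every infinite κ, some $\lambda\in\mathrm{Fix}(S)\cap\mathrm{Fix}(T)$ satisfies $\lambda^\kappa=\lambda$.*
4. *For every $n<\omega$, arbitrarily large $\lambda\in\mathrm{Fix}(S)\cap\mathrm{Fix}(T)$ satisfy $\lambda^{\aleph_n}=\lambda$.*

*A trivial monad has a coproduct with every monad.*

Let μ be regular. An ultrafilter $U$ on $X$ is *μ-indecomposable* if every map $X\to\mu$ is bounded on some member of $U$, and *μ-decomposable* otherwise. It is *uniform* if all its members have size $|X|$. Put
$$D(\mu)=\{\nu\text{ regular}:\text{every uniform ultrafilter on }\nu\text{ is }\mu\text{-decomposable}\}.$$
Note that $\mu\in D(\mu)$.

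A set functor $S$ has *polynomial growth* if there is an infinite κ with $|S\lambda|\le\lambda^\kappa$ for all infinite λ.

**Theorem B.** *For a monad $S$ on Set, the following are equivalent.*

1. *$S$ has a coproduct with every free monad.*
2. *$S$ has a coproduct with every monad $T$ for which $\mathrm{Fix}(T)$ is unbounded.*
3. *$S$ has polynomial growth, and $C(S)\cap D(\mu)\ne\emptyset$ for every regular μ.*

**Theorem C.** *On Set, the following are equivalent.*

1. *$D(\mu)$ is unbounded for every regular μ.*
2. *Every accessible monad has a coproduct with every free monad.*
3. *The monads having a coproduct with every free monad are exactly those of polynomial growth.*
4. *Any two nontrivial monads have a coproduct iff they satisfy condition (b) of Theorem A.*

**Corollary D** (solution of the open problem). *On Set:*

1. *For $n<\omega$, every $\aleph_n$-accessible monad has a coproduct with every free monad.*
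2. *If Jensen's principle $\square_\lambda$ holds for arbitrarily large λ, every accessible monad does.*
3. *If there is no inner model with a measurable cardinal, a monad has a coproduct with every free monad **if and only if** it is accessible.*
4. *If κ is strongly compact, the functor of countably complete ultrafilters generates a free monad that has no coproduct with the accessible reader monad $X\mapsto X^\kappa$.*

*Hence the problem is independent of the axioms, provided a strongly compact cardinal is consistent.*

With several sorts, common pre-fixpoints are no longer necessary. For example, the monads $(X,Y)\mapsto(\mathcal PX,Y)$ and $(X,Y)\mapsto(X,\mathcal PY)$ on $\mathrm{Set}^2$ have a coproduct. The correct criterion is as follows.

Let $\mathcal A$ be a product of basic categories indexed by a set $I$. Its objects are classified by their dimensions, which are $I$-tuples of cardinals. For a consistent monad $S$, let $s(d)$ be the codimension of $Y$ in $SY$, where $\dim Y=d$.

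**Theorem E.** *A nonempty set-indexed family $(S_p)_{p\in P}$ of consistent mono-preserving monads on $\mathcal A$ has a coproduct iff, for every $I$-tuple $a$ of cardinals, the system*
$$s_p\Big(a+\sum_{q\ne p}x_q\Big)\le x_p\qquad(p\in P)\tag{$*$}$$
*has a solution in $I$-tuples $x_p$ of cardinals.*

## 2. Results used without proof

Besides Theorem 0, we use the following facts.

**(F1)** A family of monads on a complete category has a coproduct iff every object generates a free multialgebra. A *multialgebra* is an object with an Eilenberg–Moore structure for each monad in the family. See [8], and also [1, §II] and [2, §3].

**(F2)** A set functor $H$ generates a free monad $F_H$ iff $\mathrm{Fix}(H)$ is unbounded. In that case $\mathrm{Fix}(F_H)$ and $\mathrm{Fix}(H)$ agree above some cardinal. See [13] and [1, §§VII–VIII]. Our use of ≤ in defining Fix absorbs the case of functors that are constant on nonempty sets.

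**(F3)** If a set functor $H$ is θ-accessible, every element of $HX$ comes from a subset of $X$ of size less than θ. Conversely, a functor with this property is accessible [3].

**(F4)** For regular μ, every $\mu^+$-decomposable ultrafilter is μ-decomposable. This is due to Chang under GCH, and to Čudnovskiĭ–Čudnovskiĭ and Kunen–Prikry [10] in general; see [11, Theorem 2.1]. Hence $\mu^{+n}\in D(\mu)$ for all $n<\omega$.

**(F5)** If $\square_\lambda$ holds, then $\lambda^+\in D(\mu)$ for all regular $\mu\le\lambda$. This goes back to Prikry and Silver; see [7, pp. 219–221] and [11, §2].

**(F6)** If there is no inner model with a measurable cardinal, every uniform ultrafilter on a cardinal σ is μ-decomposable for all regular $\mu<\sigma$. This follows from Donder [5, Theorem 4.5]; see [11, Theorem 1.6 and Properties 1.1(xii)].

## 3. Proof of Theorem E

We adapt the layered construction and the transport argument of [1]. Choosing bases removes the need for a natural complement of the unit.

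Throughout this section, sets are $I$-sorted and $L:\mathrm{Set}^I\to\mathcal A$ is the free functor. A subset $E$ of an object $B$ is *independent* if $LE\to B$ is monic, and a *basis* if this map is invertible. Fix an infinite cardinal ρ bounding the sizes of the fields involved. The following facts are elementary and are checked sort by sort.

- Independence has finite character, and independent sets extend to bases.
- In a sort with more than ρ elements, dimension equals cardinality.
- Monomorphisms are equalizers, and coproducts of monomorphisms are monic.
- **(Union property.)** Suppose $B_1,B_2\subseteq B$ have bases $E\sqcup E_1$ and $E\sqcup E_2$, where $E$ is a basis of $B_1\cap B_2$. Then $E_1,E_2$ are disjoint and $E\sqcup E_1\sqcup E_2$ is independent.

Let $S$ be consistent and mono-preserving. For $Y\subseteq Y'$ we have, inside $SY'$,
$$SY\cap\eta Y'=\eta Y.\tag{1}$$
Indeed, write $Y$ as the equalizer of two maps $u,v$. If $\eta y'\in SY$, then $\eta uy'=Su(\eta y')=Sv(\eta y')=\eta vy'$. Thus $uy'=vy'$, so $y'\in Y$.

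Define $\bar SY$ to be $SY\setminus\eta Y$ in the Set sorts, and $SY/\eta Y$ in the other sorts. By (1), $\bar S$ is an endofunctor of the category of objects and monomorphisms of $\mathcal A$. Moreover, $\dim\bar SY=s(\dim Y)$.

### The construction

Fix a sorted set $A$ of size $a$. We construct increasing continuous chains of sorted sets $X_p^\alpha$, indexed by all ordinals α and starting at ∅. They are disjoint from $A$, and disjoint for different $p$. Write
$$Z^\alpha=A\sqcup\bigsqcup_pX_p^\alpha,\qquad Y_p^\alpha=Z^\alpha\setminus X_p^\alpha,\qquad B_p^\alpha=S_pLY_p^\alpha.$$
For $\beta\le\alpha$, regard $B_p^\beta$ as a subalgebra of $B_p^\alpha$.

We also construct maps $j_p:Z^\alpha\to B_p^\alpha$ that extend one another as α grows and agree with the unit on $Y_p^\alpha$. They satisfy:

- **(I)** $j_p$ maps $Z^\alpha$ bijectively onto an independent subset of $B_p^\alpha$.
- **(II)** $j_p$ maps $Y_p^\alpha\sqcup X_p^{\alpha+1}$ bijectively onto a basis of $B_p^\alpha$.

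At stage 0, (I) follows from consistency. Given (I) at α, extend $j_pZ^\alpha$ to a basis of $B_p^\alpha$, for each $p$. Obtain $X_p^{\alpha+1}$ by adding to $X_p^\alpha$ fresh names for the new basis elements. This gives (II).

Now extend $j_p$ by the unit on $Y_p^{\alpha+1}$. By (1),
$$B_p^\alpha\cap\eta LY_p^{\alpha+1}=\eta LY_p^\alpha,$$
so the union property gives (I) at $\alpha+1$. At limits, (I) follows from finite character.

For a multialgebra $M$ and a map $g:Y\to M$, let $g^p:S_pLY\to M$ be the $S_p$-homomorphism extending $g$. Call $f:Z^\alpha\to M$ *compatible* if
$$f(x)=(f|Y_p^\alpha)^p(j_px)\qquad(p\in P,\ x\in X_p^\alpha).\tag{2}$$
For $x\in X_p^{\beta+1}$, the right side depends only on $f|Z^\beta$, by (II). By recursion, every $h:A\to M$ therefore has a unique compatible extension $h^\alpha:Z^\alpha\to M$. Composition with a multialgebra homomorphism preserves compatibility.

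Say that the construction *stops* if $Z^{\alpha+1}=Z^\alpha$ for some α. This happens whenever the sizes of the $Z^\alpha$ are bounded. By (F1), it suffices to prove the equivalence of:

- (i) the construction stops;
- (ii) $LA$ generates a free multialgebra;
- (iii) $(*)$ is solvable for $a$.

**(i) implies (ii) and (iii).** Suppose $Z^{\alpha+1}=Z^\alpha$. By (II), each $j_p$ induces an isomorphism $LZ^\alpha\cong B_p^\alpha$. Transport the algebra structures to $LZ^\alpha$.

The morphism $LZ^\alpha\to M$ induced by a map $f$ is an $S_p$-homomorphism iff it corresponds to $(f|Y_p^\alpha)^p$, that is, iff (2) holds for $p$. Hence $LZ^\alpha$ is the free multialgebra on $LA$. Also, $x_p=|X_p^\alpha|$ solves $(*)$, by (II).

**(ii) implies (i).** Let $h:A\to F$ be the universal map into the free multialgebra, and fix α. Let $B_p'$ be the free $S_p$-algebra on $Y_p^\alpha$ together with two new generators in each sort. By consistency, every sort of $B'_p$ has at least two elements.

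Choose $\kappa\ge\rho$ bounding the sizes of all the $B_p'$. The power $N_p=(B_p')^\kappa$ is an $S_p$-algebra with exactly $2^\kappa$ elements in each sort. It contains $B_p^\alpha$ diagonally as a subalgebra. Extending $j_pZ^\alpha$ to a basis of $N_p$ adds exactly $2^\kappa$ elements in each sort.

Consequently there are isomorphisms
$$N_p\cong M:=L(Z^\alpha\sqcup 2^\kappa),\qquad j_pz\mapsto z,$$
where $2^\kappa$ is added in every sort. Transporting all the structures makes $M$ a multialgebra. The inclusion $Z^\alpha\to M$ is compatible, because $B_p^\alpha\to N_p\to M$ is an $S_p$-homomorphism sending each $j_pz$ to $z$.

Let $u:F\to M$ be the homomorphism for which $uh$ is the inclusion of $A$. By uniqueness of compatible extensions, $uh^\alpha$ is the inclusion of $Z^\alpha$. Thus $h^\alpha:Z^\alpha\to F$ is injective. Since α was arbitrary, the construction stops.

**(iii) implies (i).** We use the chain argument of [13]. Choose objects $W_p$ of dimension $x_p$ and monomorphisms
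$$w_p:\bar S_p\Big(LA+\sum_{q\ne p}W_q\Big)\to W_p.$$
We define monomorphisms $m_p^\alpha:LX_p^\alpha\to W_p$ that extend one another. Start with the unique maps from the initial object, and take unions at limits.

By (II), there are isomorphisms $LX_p^{\alpha+1}\cong\bar S_pLY_p^\alpha$, natural in α. Using them, put
$$m_p^{\alpha+1}=w_p\circ\bar S_p\Big(\mathrm{id}_{LA}+\sum_{q\ne p}m_q^\alpha\Big).$$
This map is monic. For $\beta<\alpha$, each $m_q^\alpha$ extends $m_q^\beta$, so $m_p^{\alpha+1}$ extends $m_p^{\beta+1}$. Since $X_p^\alpha=\bigcup_{\beta<\alpha}X_p^{\beta+1}$, it extends $m_p^\alpha$.

Thus $|X_p^\alpha|\le x_p$ for all α, and the construction stops. ∎

## 4. Fixpoints, chains and ultrafilters

In this section $H$ is any set functor. A *witness* for $\mu\notin C(H)$ is an increasing chain $(X_i)_{i<\mu}$ of nonempty sets with union $X$, together with an element $x\in HX\setminus\bigcup_iHX_i$. Its *rank map* $r:X\to\mu$ is given by $r(a)=\min\{i:a\in X_i\}$.

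The first lemma is a variant of Koubek's counting argument with almost disjoint families [9].

**Lemma 1.** *Suppose $\mu\notin C(H)$ has a witness on $X$, and let $\lambda\ge|X|$ be infinite. If $\operatorname{cf}\lambda=\mu$, or if $\lambda^{<\mu}=\lambda<\lambda^\mu$, then $|H\lambda|>\lambda$.*

*Proof.* Call $f,g:\mu\to\lambda$ *eventually different* if $f(j)\ne g(j)$ for all sufficiently large $j$. In both cases there is a family $\mathcal F$ of more than λ pairwise eventually different functions.

If $\operatorname{cf}\lambda=\mu$, take a maximal pairwise eventually different family. Suppose it could be listed as $(f_\alpha)_{\alpha<\lambda}$, allowing repetitions. Choose an increasing cofinal sequence $(\gamma_j)_{j<\mu}$ in λ, and choose
$$g(j)\in\lambda\setminus\{f_\alpha(j):\alpha<\gamma_j\}.$$
Then $g$ is eventually different from every $f_\alpha$, contradicting maximality.

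In the second case, code the sequences in λ of length less than μ by elements of λ. Use the functions $j\mapsto b|j$, for $b:\mu\to\lambda$.

For $f\in\mathcal F$, define $e_f:X\to X\times\lambda$ by $e_f(a)=(a,f(r(a)))$. We claim that the elements $He_f(x)$ are pairwise distinct.

Suppose $f(j)\neq g(j)$ for all $j>i$. Fix $a_0\in X_0$ and define $p:X\times\lambda\to X$ by
$$p(a,\xi)=\begin{cases}a&\text{if }\xi=f(r(a)),\\ a_0&\text{otherwise.}\end{cases}$$
Then $pe_f=\mathrm{id}$, whereas $pe_g$ has range in $X_i$. So $He_f(x)=He_g(x)$ would give $x=H(pe_g)(x)\in HX_i$, a contradiction.

Since $|X\times\lambda|=\lambda$, we obtain $|H\lambda|\ge|\mathcal F|>\lambda$. ∎

**Lemma 2.** *Suppose κ is infinite and $C(H)$ has no member ≤ κ. Then every sufficiently large $\lambda\in\mathrm{Fix}(H)$ satisfies $\lambda^\kappa=\lambda$.*

*Proof.* Choose a witness for each regular cardinal ≤ κ. Let λ be an infinite cardinal bounding the sizes of their underlying sets, and suppose $\lambda^\kappa>\lambda$.

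Let $\mu\le\kappa$ be least with $\lambda^\mu>\lambda$. Then $\omega\le\mu\le\lambda$ and $\lambda^{<\mu}=\lambda$. If μ were singular, we would have
$$\lambda^\mu\le(\lambda^{<\mu})^{\operatorname{cf}\mu}=\lambda.$$
So μ is regular, and Lemma 1 gives $\lambda\notin\mathrm{Fix}(H)$. ∎

**Lemma 3.** *If $\mu\in C(H)$, then $\mathrm{Fix}(H)$ contains arbitrarily large λ such that $\operatorname{cf}\lambda=\mu$ and $\lambda^\kappa=\lambda$ whenever $0<\kappa<\mu$.*

*Proof.* Starting from any $\lambda_0\ge\mu$, choose increasing cardinals $(\lambda_i)_{i<\mu}$ with $\lambda_{i+1}\ge2^{\lambda_i}+|H\lambda_i|$. Their supremum λ has cofinality μ, and $H\lambda=\bigcup_iH\lambda_i$ has size at most λ.

For $0<\kappa<\mu$, every map $\kappa\to\lambda$ is bounded, and $\lambda_i^\kappa\le2^{\lambda_i}\le\lambda$. Hence $\lambda^\kappa=\lambda$. ∎

**Lemma 4.** *If $H$ has polynomial growth, then $C(H)$ contains all sufficiently large regular cardinals. Moreover, $\operatorname{cf}\lambda\in C(H)$ for all sufficiently large $\lambda\in\mathrm{Fix}(H)$.*

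*Proof.* Let κ witness polynomial growth, and let $\nu>\kappa$ be regular. Lemma 3, applied to the identity functor, gives arbitrarily large λ of cofinality ν with $\lambda^\kappa=\lambda$. These lie in $\mathrm{Fix}(H)$, so $\nu\in C(H)$ by Lemma 1.

Thus the regular cardinals outside $C(H)$ form a set. Choose a witness for each of them. Lemma 1 gives the second assertion for all λ above the sizes of these witnesses. ∎

We next use the filter of supports of an element, a device of Trnková [12] and Koubek [9]. For earlier connections between set functors and large cardinals, see Blass [4].

**Lemma 5.** *Let $\mu\in C(H)$ and $x\in HX$. Let $\mathcal I$ be a nonempty upward directed family of nonempty subsets of $X$, with $x\notin HA$ for all $A\in\mathcal I$. Then some μ-indecomposable ultrafilter on $X$ contains no member of $\mathcal I$.*

*Proof.* Call a nonempty $B\subseteq X$ a *support* if $x\in HB$. We claim that the supports, together with the complements of the members of $\mathcal I$, have the finite intersection property.

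Otherwise, directedness gives supports $B_1,\dots,B_n$ and $A\in\mathcal I$ with $\bigcap_lB_l\subseteq A$. Fix $a_0\in A$. Let $p_l:X\to X$ be the identity on $B_l$ and constantly $a_0$ elsewhere. Each $Hp_l$ fixes $x$, and $p_n\cdots p_1$ has range in $A$. Hence $x\in HA$, a contradiction.

Extend this family to an ultrafilter $U$. Given $g:X\to\mu$, the sets $\{a:g(a)\le i\}$, from the first nonempty one onwards, form a μ-chain with union $X$. Since $\mu\in C(H)$, one of them is a support, and so belongs to $U$. ∎

**Lemma 6.** *If $\mu\in C(H)$, then $D(\mu)\subseteq C(H)$.*

*Proof.* Suppose the regular cardinal ν is not in $C(H)$. Take a witness, and apply Lemma 5 to $\mathcal I=\{X_i:i<\nu\}$. The image of the resulting ultrafilter under the rank map contains no bounded subset of ν, so it is uniform. Images of μ-indecomposable ultrafilters are μ-indecomposable. Hence $\nu\notin D(\mu)$. ∎

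Let $\beta_\mu X$ be the set of μ-indecomposable ultrafilters on $X$. Taking images of ultrafilters makes $\beta_\mu$ a functor. In particular, $\beta_\omega$ is the functor of countably complete ultrafilters.

**Lemma 7.** *The class $\mathrm{Fix}(\beta_\mu)$ is unbounded, and all its members have cofinality in $D(\mu)$.*

*Proof.* For $\emptyset\neq A\subseteq X$, an ultrafilter $U\in\beta_\mu X$ lies in $\beta_\mu A$ iff $A\in U$. Applying indecomposability to the rank map of a μ-chain therefore gives $\mu\in C(\beta_\mu)$. By Lemma 3, $\mathrm{Fix}(\beta_\mu)$ is unbounded.

Suppose $\nu=\operatorname{cf}\lambda\notin D(\mu)$. A uniform μ-indecomposable ultrafilter on ν, together with the chain $X_i=i+1$, witnesses $\nu\notin C(\beta_\mu)$. The underlying set has size $\nu\le\lambda$, so Lemma 1 gives $|\beta_\mu\lambda|>\lambda$. ∎

The last construction is a weighted version of the functors $\mathcal P_A$ used in [1, §VIII].

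**Lemma 8.** *Let $\mathcal N$ be a class of infinite cardinals that contains, for every infinite κ, some λ with $\lambda^\kappa=\lambda$. Then there is a set functor $H$ such that $\mathrm{Fix}(H)$ is an unbounded subclass of $\mathcal N$, with only a set of members of each cofinality.*

*Proof.* Recursively, let $\kappa_\alpha$ be the least infinite cardinal greater than all $\lambda_\beta$ with $\beta<\alpha$. Let $\lambda_\alpha$ be the least $\lambda\in\mathcal N$ with $\lambda^{\kappa_\alpha}=\lambda$. Then $\alpha\le\kappa_\alpha<\lambda_\alpha$, and the intervals $[\kappa_\alpha,\lambda_\alpha]$ partition the infinite cardinals.

Define
$$HX=\{*\}\sqcup\{(\alpha,\xi,M):\xi<\lambda_\alpha,\ M\subseteq X,\ |M|=\kappa_\alpha\}.$$
This is a set. Let $Hf$ fix $*$, and let it send $(\alpha,\xi,M)$ to $(\alpha,\xi,f[M])$ if $f$ is injective on $M$, and to $*$ otherwise. This is functorial, because $gf$ is injective on $M$ iff $f$ is injective on $M$ and $g$ is injective on $f[M]$.

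For $\kappa_\alpha\le\lambda\le\lambda_\alpha$ we have
$$\lambda_\alpha\le|H\lambda|\le|\alpha+1|\cdot\lambda_\alpha\cdot\lambda_\alpha^{\kappa_\alpha}=\lambda_\alpha.$$
Thus $\mathrm{Fix}(H)$ consists exactly of the $\lambda_\alpha$. Finally, $\operatorname{cf}\lambda_\alpha>\kappa_\alpha\ge\alpha$ by König's theorem. ∎

## 5. Proof of Theorem A

**Trivial monads, and (1) ⇔ (2).** On Set this is Theorem 0. So consider $\mathrm{Set}_*$ or $\mathrm{Vec}_k$. Here all monomorphisms split, so every monad preserves them.

Suppose $S$ is inconsistent, with $\eta y=\eta y'$ for distinct $y,y'\in Y$. Every morphism from $Y$ to an $S$-algebra identifies $y$ and $y'$. But every nonzero object receives a morphism separating them. Hence all $S$-algebras are zero, and (F1) gives a coproduct with every monad.

If $S$ is an exception monad, its codimension function $s$ has a constant value $e$. For consistent $T$ with codimension function $t$, the system $(*)$ is solved by $x_S=e$ and $x_T=t(a+e)$. Theorem E gives the coproduct.

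Now let $S$ be nontrivial. We claim that
$$s(\lambda)\ge\lambda\quad\text{for all sufficiently large }\lambda.\tag{3}$$
Here $\bar S$, the cokernel of η, is a functor on the whole category. The canonical monad morphism $Y+S0\to SY$ is monic by equation (1). As $S$ is not an exception monad, this morphism fails to be surjective for some $Y\ne0$. Choose $y\in\bar SY$ outside the image of $\bar S0$.

For $\lambda>\rho+\dim Y$, the copower $\lambda\cdot Y$ has dimension λ. Let $v_i$ be its injections and $\pi_i$ its projections. If $\bar Sv_i(y)=\bar Sv_j(y)$ with $i\neq j$, then $y=\bar S(\pi_iv_j)(y)$. This is impossible, since $\pi_iv_j$ factors through 0. Hence $\bar S(\lambda\cdot Y)$ has at least λ elements, which proves inequality (3).

For nontrivial $S,T$, the system $(*)$ reads
$$s(a+y)\le x,\qquad t(a+x)\le y.$$
For $\lambda>\rho$, we have $\lambda\in\mathrm{Fix}(S)$ iff $s(\lambda)\le\lambda$, and likewise for $T$. So any common fixpoint $\lambda>a+\rho$ gives the solution $x=y=\lambda$.

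Conversely, for sufficiently large $a$, inequality (3) shows that a solution satisfies $a+y\le x$ and $a+x\le y$. Then $x=y\ge a$ is a common fixpoint. By Theorem E, conditions (1) and (2) are equivalent.

**The remaining conditions.** In any basic category, put $H=S^\circ+T^\circ$. Then
$$\mathrm{Fix}(H)=\mathrm{Fix}(S)\cap\mathrm{Fix}(T),\qquad C(H)=C(S)\cap C(T).$$

(2) ⇒ (3). If (a) fails, then $C(H)=\emptyset$, and Lemma 2 gives (b).

(3) ⇒ (4). Under (b), take arbitrarily large $\kappa\ge\aleph_n$, noting that $\lambda^\kappa=\lambda$ implies $\lambda>\kappa$. Under (a), choose $\mu\in C(H)$. By (F4) and Lemma 6, $\mu^{+(n+1)}\in C(H)$. This cardinal exceeds $\aleph_n$, so Lemma 3 applies.

(4) ⇒ (2) is immediate. ∎

**Remark.** Alternative (b) cannot be omitted. Apply Lemma 8 to the class of all infinite cardinals, and take $S=T=F_H$. This monad has arbitrarily large non-fixpoints, so it is nontrivial. The coproduct exists by (F2) and Theorem 0, but $C(F_H)=\emptyset$ by Lemma 3. Theorem C says exactly when alternative (a) can be omitted.

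## 6. Coproducts with free monads

### Proof of Theorem B

A trivial monad satisfies (1) and (2) by Theorem 0. It also satisfies (3), since it has polynomial growth and preserves unions of all chains of nonempty sets. So assume that $S$ is nontrivial.

**(3) ⇒ (2).** Let $\mathrm{Fix}(T)$ be unbounded. We may assume that $T$ is nontrivial.

Suppose $C(T)=\emptyset$, and let κ witness the polynomial growth of $S$. By Lemma 2, every sufficiently large $\lambda\in\mathrm{Fix}(T)$ satisfies $|S\lambda|\le\lambda^\kappa=\lambda$. So $S\oplus T$ exists.

Otherwise choose $\mu\in C(T)$, and then $\nu\in C(S)\cap D(\mu)$. Lemma 6 gives $\nu\in C(T)$. Thus alternative (a) of Theorem A holds, and $S\oplus T$ exists.

**(2) ⇒ (1)** follows from (F2).

**(1) ⇒ (3).** The free monad $\mathbb N\times(-)$ on the identity functor is nontrivial, so $\mathrm{Fix}(S)$ is unbounded by Theorem 0. More generally,
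$$\mathrm{Fix}(H)\text{ unbounded}\ \Longrightarrow\ \mathrm{Fix}(S)\cap\mathrm{Fix}(H)\text{ unbounded}.\tag{$\dagger$}$$
If $F_H$ is nontrivial, this follows from Theorem 0 and (F2). If $F_H$ is trivial, it holds because $\mathrm{Fix}(H)$ then contains all sufficiently large cardinals.

Suppose that $S$ does not have polynomial growth. For every infinite κ, there is an infinite σ with $|S\sigma|>\sigma^\kappa$. The cardinal $\lambda=\sigma^\kappa$ then satisfies $\lambda^\kappa=\lambda$ and $|S\lambda|\ge|S\sigma|>\lambda$. So Lemma 8 applies to the class of infinite cardinals outside $\mathrm{Fix}(S)$. The resulting functor contradicts $(\dagger)$. Hence $S$ has polynomial growth.

Now let μ be regular. By Lemma 7 and $(\dagger)$, there are arbitrarily large $\lambda\in\mathrm{Fix}(S)\cap\mathrm{Fix}(\beta_\mu)$. For sufficiently large such λ, Lemmas 4 and 7 give $\operatorname{cf}\lambda\in C(S)\cap D(\mu)$. ∎

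### Proof of Theorem C

First, a θ-accessible monad $S$ has polynomial growth. By (F3), every element of $S\lambda$ lies in the range of $Sf$ for some $f:\theta\to\lambda$. Therefore
$$|S\lambda|\le\lambda^\theta\cdot|S\theta|\le\lambda^{\theta+|S\theta|}.$$
This proves **(3) ⇒ (2)**.

**(1) ⇒ (3).** If $S$ has polynomial growth, then $C(S)$ meets every unbounded class of regular cardinals, by Lemma 4. Apply Theorem B.

**(1) ⇒ (4).** By Theorem A, it suffices to show that (a) implies (b). If $\mu\in C(S)\cap C(T)$, Lemma 6 shows that $C(S)\cap C(T)$ contains the unbounded class $D(\mu)$. Given κ, apply Lemma 3 to the functor $S+T$ and a member of $D(\mu)$ above κ.

**If (1) fails, then (2) and (4) fail.** Choose a regular μ and an infinite κ bounding $D(\mu)$. By Lemma 7 and (F2), the free monad $F=F_{\beta_\mu}$ exists and $\mathrm{Fix}(F)$ is unbounded. Moreover, all sufficiently large $\lambda\in\mathrm{Fix}(F)$ have cofinality at most κ. By König's theorem, these λ satisfy $\lambda^\kappa>\lambda$.

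The reader monad $RX=X^\kappa$ is $\kappa^+$-accessible, and $\mathrm{Fix}(R)=\{\lambda:\lambda^\kappa=\lambda\}$. So $\mathrm{Fix}(R)$ and $\mathrm{Fix}(F)$ are unbounded classes with bounded intersection. In particular, both monads have arbitrarily large non-fixpoints and are nontrivial.

By Theorem 0, **$R\oplus F$ does not exist**, so (2) fails. Also, $F\oplus F$ exists although the pair $(F,F)$ does not satisfy (b), so (4) fails. ∎

### Proof of Corollary D

**(1)** An $\aleph_n$-accessible monad $S$ has polynomial growth, and $C(S)$ contains every regular cardinal $\ge\aleph_n$. By (F4), $\mu^{+n}\in C(S)\cap D(\mu)$ for every regular μ. Apply Theorem B.

**(2)** By (F5), every $D(\mu)$ is unbounded. Apply Theorem C.

**(3)** By (F6), every $D(\mu)$ is unbounded. So accessible monads have coproducts with all free monads, by Theorem C.

Conversely, suppose $S$ has all these coproducts. By Theorem B, there is some $\mu\in C(S)$. If $S$ is not accessible, (F3) gives an element $x\in SX$ that comes from no subset of size less than μ. Apply Lemma 5 to the family of nonempty subsets of $X$ of size less than μ.

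Restrict the resulting ultrafilter to a member of least cardinality σ. This gives a uniform μ-indecomposable ultrafilter on $\sigma\ge\mu$. The case $\sigma=\mu$ contradicts $\mu\in D(\mu)$, and the case $\sigma>\mu$ contradicts (F6).

**(4)** For regular $\nu\ge\kappa$, the filter of cobounded subsets of ν is κ-complete. Strong compactness extends it to a κ-complete ultrafilter, which is uniform and ω-indecomposable. Thus κ bounds $D(\omega)$. The last part of the proof of Theorem C shows that $F_{\beta_\omega}$ exists and has no coproduct with $(-)^\kappa$.

The hypothesis of (3) holds under V = L, so (3) and (4) give the independence statement. ∎

Part (3) also shows that the consistency of a negative answer requires large cardinals. We do not determine its exact consistency strength.
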